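\documentclass[twocolumn,aps,amsmath,amssymb,pre]{revtex4-1}
\begin{document}
\title{Exact results for the phases and the freezing line of a hard-square lattice gas with two kinds of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using correlation inequalities and percolation arguments, we obtain rigorous results for the square lattice mixture of small particles (activity $z_1$) and large particles with first neighbor exclusion (activity $z_2$). At all activities, every periodic Gibbs state is a convex combination of at most one fluid and two equivalent solids, so that neither fluid-fluid nor solid-solid demixing occurs. The solids exist if and only if the large particles percolate on a sublattice. For $z_1>0$ the Gibbs state is unique whenever $z_2<(1+z_1)^4/(3+3z_1+z_1^2)$. This bound lies within $1.4\%$ of the transfer matrix estimate at the tricritical point, and it differs from the true freezing line by $O(z_1^{-2})$ at large $z_1$. Freezing is discontinuous for all $z_1>5.3506$, and it happens at a single value of $z_2$ for $z_1\ge18$.
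\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Particles which interact only by excluding each other may freeze for purely entropic reasons. When two sizes are mixed, a second mechanism appears. Large particles leave more room for the small ones when they are close together, and this depletion attraction may split the fluid, or the solid, into phases of different compositions. An exactly solved lattice mixture which demixes was given by Frenkel and Louis \cite{fl92}, but in general it is hard to decide whether such additional phases are stable. For hard hexagons mixed with point particles, a proposed gas-liquid-solid triple point was contested on numerical grounds \cite{vn99}. A Husimi lattice approximation for the cubic lattice gives one or two fluids, depending on the size of the large particles \cite{ro19a,ro19b}.

The simplest model which freezes on the square lattice is the hard-square gas, where particles may not be first neighbors. Its critical activity is estimated to be $3.796$ \cite{gb02}. It is known rigorously that the gas is ordered above $5.3506$ \cite{bc19}, that order is accompanied by percolation \cite{glm95}, and that there are never more than two extremal Gibbs states \cite{gh00}. The last two results use the fact that each site has only two states.

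The mixture of hard squares and point particles was studied by Poland \cite{p84}, by Liu and Evans \cite{le01}, and on the Bethe lattice by Oliveira and Stilck \cite{os11}. The most precise picture comes from the transfer matrix calculation of the latter authors \cite{os15}. They found one fluid and one ordered phase, separated by a critical line and a coexistence line which meet at $z_1=3.5541(3)$, $z_2=16.5827(3)$. Later, Rodrigues and Oliveira obtained the asymptote $z_2\simeq z_1^2+z_1$ of the coexistence line on a Husimi lattice \cite{ro19b}. All these findings rest on extrapolations or approximations. Rigorous methods for related mixtures \cite{gz01,h26} require a large parameter, and they do not reach the neighborhood of the tricritical point.

We prove here that the list of phases found in Ref.~\cite{os15} is complete at all activities. We also obtain a closed-form lower bound for the freezing line, which is accurate at the tricritical point and asymptotically exact beyond it. Both results follow from a new inequality, which compares a state with its translate by one lattice spacing. We combine it with the cluster swapping method of van den Berg \cite{b93} and Sheffield \cite{s05}, and with chessboard estimates \cite{fils78}.

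The model and the known tools are presented in Sec.~\ref{def}. The results are derived in Sec.~\ref{res}, and Sec.~\ref{conc} compares them with earlier work and lists what remains open.

\section{Definition of the model and its monotonicity}
\label{def}

A site is even or odd according to the parity of the sum of its coordinates. We write $d$ for the distance in lattice steps and $N(X)$ for the set of first neighbors of a set $X$. Each site is empty or holds one particle, either small, with activity $z_1\ge0$, or large, with activity $z_2>0$. The neighbors of a large particle must be empty. We put
\begin{equation}
w=1+z_1,\qquad \lambda=z_2/w .
\end{equation}
Given the set $C$ of large particles, the sites outside $C\cup N(C)$ are independent. On a torus with $V$ sites, therefore,
\begin{equation}
Z=w^V\sum_C\omega(C),\qquad \omega(C)=\lambda^{|C|}w^{-|N(C)|},
\label{omega}
\end{equation}
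where $C$ contains no two neighboring sites. The reduced pressure is $P=\lim V^{-1}\ln Z$, and $\rho_2$ denotes the density of large particles.

A second form of the model will be useful. We give each site a large \emph{slot}, with activity $\lambda$, and a small slot, with activity $z_1$. Two slots are adjacent if they lie on neighboring sites and at least one of them is large, and adjacent slots may not both be occupied. Summing over the small slots gives Eq.~(\ref{omega}) again. Thus the mixture is an ordinary hard-core gas on a bipartite graph of slots. For $z_1=0$ the small slots are omitted.

By a \emph{state} we mean an infinite-volume Gibbs state, which is determined by its law of $C$. A state is periodic if it is invariant under two independent translations, and a \emph{phase} is a periodic extremal state. Since an empty site is compatible with any neighbor, the variational principle holds \cite{r78}: a periodic measure is a state if and only if it maximizes the entropy per site plus the sum of the densities times the logarithms of the activities.

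\subsection{Order of the configurations}

We write $C\preceq C'$ if $C'$ contains all the even particles of $C$, and $C$ contains all the odd particles of $C'$. Slot configurations are ordered in the same way. For measures, $\nu\preceq\nu'$ means $\nu(f)\le\nu'(f)$ for all increasing functions $f$. A translation $\theta$ by a unit vector $u$ exchanges the sublattices, so it reverses this order.

The allowed configurations are closed under maxima and minima, and
\[
|N(X\cup Y)|+|N(X\cap Y)|\le|N(X)|+|N(Y)| .
\]
Hence both forms of the model satisfy the FKG lattice condition \cite{fkg71}. We will use its standard consequences \cite{ghm01}. Multiplying the weights by a nonnegative decreasing function lowers the measure. Extremal states have positive correlations. Filling the even or the odd sublattice outside a growing box gives two phases $\mu_{\rm e}$ and $\mu_{\rm o}=\theta\mu_{\rm e}$, which are invariant under even translations, and $\mu_{\rm o}\preceq\nu\preceq\mu_{\rm e}$ for every state $\nu$. The order parameter
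\begin{equation}
m=\mu_{\rm e}(x\in C)-\mu_{\rm o}(x\in C),\qquad x\ \text{even},
\end{equation}
vanishes if and only if the state is unique. When $m>0$ we call $\mu_{\rm e}$ and $\mu_{\rm o}$ the solids.

For finite sets $E$ of even sites and $O$ of odd sites, let $\phi_{E,O}$ be the measure with weights $\omega(C)$ on the allowed sets $C\subset E\cup O$. Forbidding an even particle is a decreasing condition, and forbidding an odd one is increasing. Therefore
\begin{equation}
\phi_{E,O}\preceq\phi_{E',O'}\quad\text{if}\quad E\subset E',\ O\supset O' .
\label{mono}
\end{equation}

\subsection{Infinite clusters}
\label{inf}

We need two results from percolation theory. The first is the Burton-Keane argument \cite{bk89,gkn92}. Consider a random subgraph defined locally from a periodic Gibbs state. Suppose that an allowed local change of the configuration can join all the clusters meeting any given box, without removing anything from the subgraph and adding only elements attached to the joined cluster. Then there is almost surely at most one infinite cluster.

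The second is Sheffield's noncoexistence theorem \cite{s05}, in the form of Theorem 1.5 of Ref.~\cite{drt19}. A periodic planar bond percolation with positive correlations cannot have, almost surely, both a unique infinite open cluster and a unique infinite dual cluster.

\section{Results for the square lattice}
\label{res}

\subsection{Order and percolation}

We say that the even particles percolate if there is an infinite chain of distinct large particles on even sites, each at distance 2 from the next. The same definition is used for the odd particles. We first show that, for any state $\nu$ and any unit translation,
\begin{equation}
\nu(\text{even particles percolate})=0\ \Longrightarrow\ \nu\preceq\theta\nu .
\label{shift}
\end{equation}

Let $\Lambda=\{x:d(0,x)\le n\}$ with $n$ odd, so that the neighbors of the even sites of $\Lambda$ are in $\Lambda$. Let $K$ be the set of even large particles which lie outside $\Lambda$, or are joined by a chain to one outside $\Lambda$. We condition on $K$ and on the set $\xi$ of odd large particles outside $\Lambda$. The remaining large particles form a set $C'\subset E\cup O$, where
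\begin{align*}
E&=\{x\in\Lambda\ \text{even}:\ d(x,K)\ge4\},\\
O&=\{y\in\Lambda\ \text{odd}:\ d(y,K)\ge3\}.
\end{align*}
The set $N(C')$ does not meet $N(K)$. So the conditional law $\sigma$ of $C'$ has weights
\[
\omega(C')\,w^{|N(C')\cap N(\xi)|}\,\mathbf 1[C'\cap N(\xi)=\emptyset].
\]
The second factor grows with the odd part of $C'$, and the third only restricts its even part. Both are decreasing, and thus $\sigma\preceq\phi_{E,O}$.

The essential point is that $K$ keeps the even particles one step further away than the odd ones, so that $N(E)\subset O$. This gives $E\subset O+u$ and $E+u\subset O$. Since $\theta\phi_{E,O}=\phi_{O+u,E+u}$, Eq.~(\ref{mono}) and the reversal of the order by $\theta$ lead to
\begin{equation}
\sigma\preceq\phi_{E,O}\preceq\theta\phi_{E,O}\preceq\theta\sigma .
\end{equation}
Now let $f$ be an increasing function of the large particles in a finite window $W$, with $0\le f\le1$. For large $n$, the sets $C$ and $C'$ agree on $W\cup(W-u)$ unless $K$ meets it. Hence $\nu(f)-(\theta\nu)(f)$ is at most the probability of the latter event. Without percolation this probability vanishes as $n\to\infty$, which proves Eq.~(\ref{shift}). Taking $\nu=\mu_{\rm e}$, we see that the absence of even percolation in $\mu_{\rm e}$ gives $\mu_{\rm e}\preceq\mu_{\rm o}$, so the state is unique.

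Suppose next that the even particles percolate in a phase $\alpha$. Call a bond open if its even end holds a large particle. This bond process is increasing, so it has positive correlations. Filling the even sites of a box with large particles, and deleting the conflicting odd particles, joins the open clusters which meet the box. Emptying these sites does the same for the dual clusters. By Sec.~\ref{inf}, there is at most one infinite cluster of each kind, and the two do not coexist. So the dual clusters are finite, and every finite set is surrounded by an open circuit.

The even sites of such a circuit hold large particles and its odd sites are empty, so no chain of odd particles can cross it. The circuit also imposes the maximal boundary condition on its interior. Conditioning on the outermost open circuit in a large box gives $\alpha\succeq\mu_{\rm e}$, and hence $\alpha=\mu_{\rm e}$. The same arguments hold with the sublattices exchanged.

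\medskip
\noindent\textbf{Result 1.} \emph{At all activities, $m>0$ if and only if the even particles percolate in $\mu_{\rm e}$. A phase in which they percolate is equal to $\mu_{\rm e}$, and its odd particles do not percolate.}

\subsection{Number of phases}

To compare two periodic states $\nu$ and $\nu'$, we take independent slot configurations $I$ and $I'$ from them and adapt the argument of Chap.~8 of Ref.~\cite{s05}. The slots occupied in exactly one of $I$ and $I'$ split into connected clusters. As the graph is bipartite, each cluster is either \emph{positive}, with its even slots in $I$ and its odd slots in $I'$, or \emph{negative}, with the opposite assignment. Exchanging $I$ and $I'$ on a cluster gives an allowed pair with the same particle numbers.

We claim that at most one cluster is infinite. Let us perform the exchange on all the infinite negative clusters. The new pair is periodic and has the same total densities. It also has the same entropy per site, because inside a box the two pairs determine each other once we know which boundary slots were exchanged. By the variational principle, its law is a Gibbs state of the duplicated system, and all its infinite clusters are positive.

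In this state, we may fill the large slots of a box, on the even sites in $I$ and on the odd sites in $I'$, deleting all conflicting particles. This raises $I$ and lowers $I'$, so the union of the positive clusters can only grow. It now contains all the large slots of the box. These form a connected set, and every other new element, as well as every small slot of the box, is adjacent to one of them. The Burton-Keane argument then allows at most one infinite cluster. The exchange did not alter the number of infinite clusters, so the claim follows.

If two extremal states $\alpha$ and $\alpha'$ produce no infinite positive cluster, then $\alpha\preceq\alpha'$. Indeed, exchanging the finite clusters which meet a given window preserves the law of the pair \cite{b93}, and it turns $I$ into a configuration which lies below the original $I'$ in that window. The existence of an infinite cluster of a given sign is a tail event, so it has probability 0 or 1 under $\alpha\times\alpha'$. The claim therefore shows that any two phases are comparable. Applied to $\nu'=\nu$, it shows that two independently chosen extremal components of a periodic state $\nu$ are almost surely comparable.

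These components are themselves periodic. Let $g$ be an even period of $\nu$, let $f$ be an increasing local function, and consider $X=\alpha(f)$ and $Y=(g\alpha)(f)$ for a random component $\alpha$. The two variables have the same law. Thus, for any $t$, the events $\{X>t\ge Y\}$ and $\{Y>t\ge X\}$ have the same probability. If it were positive, two independent components could fall one in each event, and they would not be comparable. So $X=Y$, and $g\alpha=\alpha$ almost surely.

It remains to list the phases. By Result 1, a phase in which either sublattice percolates is a solid. If neither does, Eq.~(\ref{shift}) and its odd counterpart give $\alpha=\theta\alpha$ for all unit translations, and we call $\alpha$ a fluid. Two fluids are comparable, say $\alpha\preceq\alpha'$. Applying $\theta$ reverses this inequality, so they coincide.

\medskip
\noindent\textbf{Result 2.} \emph{At all activities there is at most one fluid $\mu_{\rm f}$, and there are no phases other than $\mu_{\rm f}$, $\mu_{\rm e}$ and $\mu_{\rm o}$. Every periodic state is a convex combination of those among them which exist.}

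\medskip
The two solids have equal densities per site. Hence the pressure can fail to be differentiable only where they coexist with the fluid.

\subsection{Comparison with hard squares}

Result 1 reduces the location of the freezing line to a question about the even particles alone. Consider a square box with all even sites outside it occupied by large particles. Let $X$ be the set of even large particles in the box, and let $U=U(X)$ be the set of odd sites with no large even neighbor. Summing over everything else, we find that $X$ has weight proportional to
\begin{equation}
\lambda^{|X|}w^{|U|}\,Y(U),\qquad Y(U)=\sum_{S\subset U}\omega(S).
\label{marg}
\end{equation}
For a pure hard-square gas with activities $a$ on the even sites and $b$ on the odd sites, the corresponding weight is $a^{|X|}(1+b)^{|U|}$, which satisfies the FKG condition.

A new odd particle has at most four new neighbors, so $\omega(S\cup\{y\})\ge\lambda w^{-4}\omega(S)$. For $y\notin U$ this gives
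\[
Y(U\cup\{y\})\ge(1+\lambda w^{-4})\,Y(U).
\]
Thus $Y(U)(1+\lambda w^{-4})^{-|U|}$ increases with $U$, and so decreases with $X$. It is the ratio between Eq.~(\ref{marg}) and the hard-square weight with
\begin{equation}
a=\frac{z_2}{w},\qquad b=z_1+\frac{z_2}{w^4}.
\label{ab}
\end{equation}
Letting the box grow, we conclude that the even particles of $\mu_{\rm e}$ are dominated by those of the maximal hard-square state $\pi_{\rm e}(a,b)$. If they do not percolate in $\pi_{\rm e}(a,b)$, the mixture has a unique state. For $z_1=0$ the two models coincide and this criterion is exact.

The criterion is met whenever $a<b$. The hard-square pressure is convex in $\ln a$, so it is differentiable at some $a'$ between $a$ and $b$. There the maximal and minimal states $\pi_{\rm e}$ and $\pi_{\rm o}$ have the same even density. Being ordered, they then have the same law on the even sites. Both states increase with the even activity, so on these sites
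\[
\pi_{\rm e}(a,b)\preceq\pi_{\rm e}(a',b)=\pi_{\rm o}(a',b)\preceq\pi_{\rm o}(b,b).
\]
The last state is $\mu_{\rm o}$ for $z_1=0$ and $z_2=b$. If its even particles percolated, Result 1 would make it equal to $\mu_{\rm e}$, with no odd percolation. This is impossible, since it would then be invariant under $\theta$.

For $z_1>0$, the condition $a<b$ may be solved for $z_2$.

\medskip
\noindent\textbf{Result 3.} \emph{For every $z_1>0$ the Gibbs state is unique if $z_2<z_2^*$, where}
\begin{equation}
z_2^*=\frac{w^4}{w^2+w+1}=z_1(1+z_1)+\frac{1+z_1}{3+3z_1+z_1^2}.
\label{zstar}
\end{equation}

\subsection{Contours and the order of the transition}

In this subsection and the next we assume $\lambda\ge z_1$, since smaller values are covered by Result 3. We work with the original three states of each site.

On a torus with even sides, the model is reflection positive with respect to lines of sites. The chessboard estimate \cite{fils78} then bounds the probability of an intersection of events on distinct elementary squares by the product of their norms. The norm $\|A\|$ is the $V$th root of the probability that $A$, repeated by reflections, occurs on all the squares. We need three events.

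In $A_{\rm e}$, a given even corner has no large particle and both odd corners are empty. The repeated event has weight $w^{V/4}(w+z_2)^{V/4}$, while $Z\ge(w+z_2)^{V/2}$. In $A_{\rm o}$, a given odd corner is empty and neither even corner has a large particle. The repeated event leaves $V/4$ empty odd sites on which small particles may be added freely. In $A_0$, no corner has a large particle, and the repeated event has weight $w^V$. With $\Pi=P-\ln w$, for $V\to\infty$ we get
\begin{equation}
\begin{gathered}
\|A_{\rm e}\|\le(1+\lambda)^{-1/4}\le w^{-1/4},\\
\|A_{\rm o}\|\le w^{-1/4},\qquad \|A_0\|=e^{-\Pi}.
\end{gathered}
\label{norms}
\end{equation}

The estimate also holds in every periodic state $\nu$. Such extensions are due to Biskup and Koteck\'y \cite{bk06} and to Hadas and Peled \cite{hp22}, and we give the short argument. Let $F$ be the indicator of an intersection of the events above, and $\kappa$ the product of their norms. Place $n^2$ even translates $F_i$ of $F$ on disjoint blocks which tile a square, and put $G=\prod_i(1+tF_i)$ with $t>0$. Expanding the product, the mean of $G$ on a slightly larger torus is at most $(1+t\kappa)^{n^2}$. Emptying a frame around the square screens its interior and changes probabilities by a factor at most $e^{cn}$, with $c$ independent of $n$. The same bound thus holds for $\nu(G)$, up to a factor $e^{O(n)}$. By Result 2, $\nu$ is invariant under even translations, so Jensen's inequality and $n\to\infty$ give $\nu(F)\ln(1+t)\le\ln(1+t\kappa)$. Letting $t\to0$, we obtain $\nu(F)\le\kappa$.

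We now call a site \emph{plus} if it is even and holds a large particle, or if it is odd and empty. The other sites are \emph{minus}. The plus sites have an infinite first neighbor cluster exactly when the even particles percolate. A \emph{contour} is a self-avoiding path or polygon on the dual lattice with plus sites along its left and minus sites along its right.

All neighbors of an even plus site are plus. The sites on the left of a contour are therefore odd and those on its right are even, so it must turn at every step. A left turn implies $A_{\rm o}$ on the square where it happens, and a right turn implies $A_{\rm e}$. By Eq.~(\ref{norms}), a given contour with $n$ turns has probability at most $w^{-n/4}$.

Except for the polygon around a single site, a contour never makes three equal turns in a row. The midpoints of its edges thus form a taxi walk \cite{bc19}, that is, a self-avoiding walk on the Manhattan lattice with no two consecutive turns. Blanca \emph{et al.} proved that the number of such walks of length $n$ is $\gamma^{n+o(n)}$, with $\gamma^4<6.3506$. Consequently, for $z_1>5.3506$ there are no infinite contours, and long contours are exponentially rare, uniformly in $\lambda\ge z_1$ and in the periodic state.

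This makes percolation an almost local event. Let $\Lambda_n=[-n,n]^2$, and let $H_n$ be the event that a plus path joins $\Lambda_n$ to the outside of $\Lambda_{2n}$. If $H_n$ occurs without even percolation, we take the outer boundary of the finite plus cluster of this path. If there is even percolation without $H_n$, an infinite plus cluster avoids $\Lambda_n$, and we take the boundary of the component of its complement which contains $\Lambda_n$. In both cases we find, almost surely, a closed contour of length at least $n$ around a site of $\Lambda_n$. Hence $\nu(H_n)$ converges uniformly to the probability of even percolation, and the latter is continuous along convergent sequences of periodic states.

For fixed $z_1>5.3506$, let ${\cal F}$ and ${\cal S}$ be the sets of values of $z_2$ at which the fluid and the solids exist. They cover $(0,\infty)$, and ${\cal F}\setminus{\cal S}$ contains $(0,z_2^*)$. A limit of states $\mu_{\rm e}$ with even percolation still has it, and a limit of fluids has none on either sublattice. By Result 2, both sets are closed.

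The set ${\cal F}$ is also bounded. In the fluid, an even large particle and its four neighbors are surrounded by a contour with the plus sites inside. Its length is at least 12, and it has four more left turns than right turns, so it has at least four right turns. By Eq.~(\ref{norms}), the fluid density obeys $\rho_2^{\rm f}\le c'/(1+\lambda)$, with $c'$ depending only on $z_1$. On the other hand, the estimate for $A_0$ and the bound on $Z$ used above give
\[
1-4\rho_2^{\rm f}\le e^{-\Pi}\le\sqrt{w/(1+\lambda)} .
\]
These inequalities are incompatible for large $\lambda$. So ${\cal S}$ has boundary points, and each of them belongs to both ${\cal S}$ and ${\cal F}$.

\medskip
\noindent\textbf{Result 4.} \emph{For $z_1>5.3506$ the mixture freezes as $z_2$ grows. At every boundary point of the ordered region the fluid and both solids coexist, and $m$ jumps.}

\subsection{Location of the coexistence line}

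For explicit estimates we use a cruder count, also noted in Ref.~\cite{bc19}. There are at most $2\tau^j$ sequences of $j$ turns without three equal ones in a row, where $\tau=(1+\sqrt5)/2$. A closed contour has $4k$ edges for some integer $k$, and width at most $k$. If it surrounds a given site, it crosses the half-line to the right of this site at one of $k$ edges, and it is then fixed by $4k-2$ turns. This leaves at most $k\tau^{4k}$ contours. For $k=1$ there is only one, and for $k=2$ there is none. We define
\[
\Sigma_j=\sum_{k\ge j}kr^k,\qquad r=\tau^4/w .
\]

In the fluid, the only contour of length 12 around a large particle and its neighbors is the boundary of this cross. In the solid $\mu_{\rm e}$, an even site without a large particle lies outside the infinite plus cluster, so it is surrounded by a contour. The densities of the two phases thus satisfy
\begin{equation}
\rho_2^{\rm f}\le w^{-3}+\Sigma_4\le\Sigma_3,\qquad
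\rho_2^{\rm s}\ge\tfrac12\left(1-w^{-1}-\Sigma_3\right).
\label{dens}
\end{equation}
For $z_1\ge18$ we have $r<0.361$ and $\Sigma_3=r^3(3-2r)/(1-r)^2<0.263$, so that $\rho_2^{\rm f}<0.27$ and $\rho_2^{\rm s}>0.34$. The pressure is convex in $\ln z_2$, so $\rho_2$ cannot decrease as $z_2$ grows. A solid can therefore never be followed by a fluid, and ${\cal F}$ and ${\cal S}$ meet at a single point $\zeta(z_1)\ge z_2^*$.

To bound $\zeta$ from above, we estimate $\Pi$ in two ways at $z_2=\zeta$, where the fluid exists. The event that $A_0$ occurs on all the squares of an $L\times L$ block gives
\[
1-(L+1)^2\rho_2^{\rm f}\le e^{-L^2\Pi}.
\]
By Eq.~(\ref{dens}), $\rho_2^{\rm f}\le w^{-3}+O(w^{-4})$. Taking $L$ equal to the integer part of $w$, we obtain
\begin{equation}
\Pi\le w^{-3}+O(w^{-4}).
\label{up}
\end{equation}
For a lower bound, we keep only the configurations without odd large particles. If $T$ is the set of odd small particles,
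\begin{align*}
Z&\ge[w(1+\lambda)]^{V/2}\sum_Tz_1^{|T|}(1+\lambda)^{-|N(T)|}\\
&\ge\left[w(1+\lambda)\left(1+\frac{z_1}{(1+\lambda)^4}\right)\right]^{V/2}.
\end{align*}
Together with Eq.~(\ref{up}), this gives
\[
\frac{1+\lambda}{w}\left(1+\frac{z_1}{(1+\lambda)^4}\right)\le e^{2\Pi}\le1+\frac{2}{w^3}+O(w^{-4}).
\]
Since $1+\lambda\ge w$, it follows first that $1+\lambda=w+O(w^{-2})$. The factor in parentheses is then $1+w^{-3}+O(w^{-4})$, and so $\lambda\le z_1+w^{-2}+O(w^{-3})$. Thus $\zeta\le z_1w+w^{-1}+O(w^{-2})$, which matches Eq.~(\ref{zstar}).

\medskip
\noindent\textbf{Result 5.} \emph{For $z_1\ge18$ the fluid is the only state below a single activity $\zeta(z_1)$, the two solids are the only phases above it, and $\rho_2$ jumps at $\zeta$. As $z_1\to\infty$,}
\begin{equation}
\zeta=z_2^*+O(z_1^{-2})=z_1^2+z_1+\frac1{z_1}+O(z_1^{-2}).
\label{zeta}
\end{equation}

\section{Conclusion}
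\label{conc}

We have determined all the phases which can occur in the square lattice mixture of hard squares and point particles. At any activities one finds the fluid alone, the two solids alone, or all three together. This proves that the numerical studies \cite{p84,le01,os15} missed no phase, and it extends the classification of periodic states of hard squares \cite{gh00} to the whole activity plane. In particular, there is no gas-liquid-solid triple point, and the density anomaly reported in Ref.~\cite{os15} is not accompanied by a stable fluid-fluid transition.

At the tricritical activity $z_1=3.5541$ of Ref.~\cite{os15}, Eq.~(\ref{zstar}) gives $z_2^*=16.359$, to be compared with the estimate $16.5827(3)$. At large $z_1$ its relative error is $O(z_1^{-4})$. The first two terms of Eq.~(\ref{zeta}) agree with the Husimi lattice asymptote \cite{ro19b}, and we now see that $z_1^2+z_1$ is a strict lower bound on the square lattice for every $z_1>0$. The closed form is poor at small $z_1$: at the estimated minimum of the critical line it gives $0.85$, against $3.5976$. There the comparison in Eq.~(\ref{ab}) becomes exact as $z_1\to0$, but using it requires more information about hard squares with $a>b$. Result 4 confines any continuous freezing, and thus any tricritical point, to $z_1\le5.3506$, about one and a half times the numerical value.

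Several features of the numerical phase diagram are not addressed by our arguments. We have not shown that there is only one transition in $z_2$ when $z_1<18$, nor have we treated the continuous part of the freezing line, its re-entrance or its universality classes. Nonperiodic states are excluded only where $m=0$.

\begin{thebibliography}{99}
\bibitem{fl92} D. Frenkel and A. A. Louis, Phys. Rev. Lett. {\bf 68}, 3363 (1992).
\bibitem{vn99} A. Verberkmoes and B. Nienhuis, Phys. Rev. E {\bf 60}, 2501 (1999).
\bibitem{ro19a} N. T. Rodrigues and T. J. Oliveira, arXiv:1907.01028 (2019).
\bibitem{ro19b} N. T. Rodrigues and T. J. Oliveira, arXiv:1909.00235 (2019).
\bibitem{gb02} W. Guo and H. W. J. Bl\"ote, Phys. Rev. E {\bf 66}, 046140 (2002).
\bibitem{bc19} A. Blanca, Y. Chen, D. Galvin, D. Randall, and P. Tetali, Combin. Probab. Comput. {\bf 28}, 1 (2019).
\bibitem{glm95} G. Giacomin, J. L. Lebowitz, and C. Maes, J. Stat. Phys. {\bf 80}, 1379 (1995).
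\bibitem{gh00} H.-O. Georgii and Y. Higuchi, J. Math. Phys. {\bf 41}, 1153 (2000).
\bibitem{p84} D. Poland, J. Chem. Phys. {\bf 80}, 2767 (1984).
\bibitem{le01} D.-J. Liu and J. W. Evans, J. Chem. Phys. {\bf 114}, 10977 (2001).
\bibitem{os11} T. J. Oliveira and J. F. Stilck, J. Chem. Phys. {\bf 135}, 184502 (2011).
\bibitem{os15} T. J. Oliveira and J. F. Stilck, arXiv:1504.07956 (2015).
\bibitem{gz01} H.-O. Georgii and V. Zagrebnov, arXiv:math/0002233 (2000).
\bibitem{h26} Q. He, arXiv:2602.05294 (2026).
\bibitem{b93} J. van den Berg, Commun. Math. Phys. {\bf 152}, 161 (1993).
\bibitem{s05} S. Sheffield, {\em Random Surfaces}, Ast\'erisque {\bf 304} (2005).
\bibitem{fils78} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{r78} D. Ruelle, {\em Thermodynamic Formalism}, Addison-Wesley (1978), Chap. 4.
\bibitem{fkg71} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971).
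\bibitem{ghm01} H.-O. Georgii, O. H\"aggstr\"om, and C. Maes, in {\em Phase Transitions and Critical Phenomena}, vol. 18, ed. by C. Domb and J. L. Lebowitz, Academic Press (2001).
\bibitem{bk89} R. M. Burton and M. Keane, Commun. Math. Phys. {\bf 121}, 501 (1989).
\bibitem{gkn92} A. Gandolfi, M. S. Keane, and C. M. Newman, Probab. Theory Relat. Fields {\bf 92}, 511 (1992).
\bibitem{drt19} H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. Math. {\bf 189}, 75 (2019); arXiv:1705.03104.
\bibitem{bk06} M. Biskup and R. Koteck\'y, Commun. Math. Phys. {\bf 264}, 631 (2006).
\bibitem{hp22} D. Hadas and R. Peled, arXiv:2206.01276 (2022).
\end{thebibliography}
\end{document}
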